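\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\res}{\mathrm{restricted}}
\newcommand{\F}{F^2_{\alpha,w}}
\newcommand{\av}{\widehat{\mu}_{w,r}}
\newcommand{\ber}{\widetilde{\mu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Positive Toeplitz operators on weighted Fock spaces]
{A short proof of the criteria for positive Toeplitz operators
on Fock spaces with $A_\infty$-type weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
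We give a short, self-contained proof of J.~Chen's theorems on the norm, the
essential norm and the Schatten $p$-norms, $p\geq1$, of positive Toeplitz
operators on Fock spaces with restricted $A_\infty$ weights. The reproducing
kernel is estimated pointwise only on the diagonal. Its lower bound near the
diagonal is avoided by comparing the average function of the symbol with a
local integral of the Berezin transform.
\end{abstract}
\maketitle

\section{Introduction}

Fix $\alpha>0$ and a locally integrable function $w$ on $\C$ that is positive
almost everywhere. The weighted Fock space $\F$ consists of the entire
functions $f$ with
$$\|f\|^2:=\int_\C|f(z)|^2e^{-\alpha|z|^2}w(z)\,dA(z)<\infty,$$
where $A$ denotes area measure. We write $\ip{\cdot}{\cdot}$ for its inner
product. Constant weights give the classical Fock spaces treated in \cite{Zh}.

The weights considered here come from the work of Isralowitz \cite{Is} and of
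Cascante, F\`abrega and Pel\'aez \cite{CFP} on the Fock projection. For
$1<q<\infty$, the class $A_q^{\res}$ is defined by the condition
\begin{equation}\label{Aq}
\sup_Q\left(\int_Qw\,dA\right)
\left(\int_Qw^{-\frac1{q-1}}\,dA\right)^{q-1}<\infty,
\end{equation}
where $Q$ runs over the axis-parallel squares of some fixed side length. The
union of these classes is $A_\infty^{\res}$. The endpoint class $A_1^{\res}$,
in which the second factor is $\|w^{-1}\|_{L^\infty(Q)}$, lies in $A_2^{\res}$
and adds nothing to the union.

Let $w\in A_\infty^{\res}$, let $B_z$ be the reproducing kernel of $\F$ at $z$,
and put $b_z=B_z/\|B_z\|$. A positive Borel measure $\mu$ on $\C$ induces the
Toeplitz operator
\begin{equation}\label{def}
T_\mu f(z):=\int_\C f(\xi)\overline{B_z(\xi)}e^{-\alpha|\xi|^2}\,d\mu(\xi).
\end{equation}
We call $T_\mu$ bounded if this integral converges for all $f\in\F$ and
$z\in\C$ and defines a bounded operator on $\F$. The Berezin transform and the
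average function of $\mu$ are
$$\ber(z):=\int_\C|b_z(\xi)|^2e^{-\alpha|\xi|^2}\,d\mu(\xi),\qquad
\av(z):=\frac{\mu(D(z,r))}{w(D(z,r))},$$
where $D(z,r)=\{\xi:|\xi-z|<r\}$ and $w(E)=\int_Ew\,dA$.

Describing $T_\mu$ through such functions is a classical theme; see
\cite{Lu,Zhudisk} for Bergman spaces and \cite{IZ,SV} for Fock spaces. For the
spaces $\F$ this was done by J.~Chen \cite{Ch}, and the purpose of this paper
is to give a simpler proof of the main results of that work. We keep their
numbering. They are stated in \cite{Ch} for $r$ below a threshold $\delta$.
Our argument treats every $r>0$ alike, so no threshold appears. The first
result concerns boundedness.

\begin{theorem}\label{bdd}
Let $\alpha,r>0$ and $w\in A_\infty^{\res}$. For a positive Borel measure $\mu$
on $\C$, each of the following statements implies the other two:
\begin{enumerate}
\item[(a)] $T_\mu$ is a bounded operator on $\F$;
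\item[(b)] $\sup_\C\ber<\infty$;
\item[(c)] $\sup_\C\av<\infty$.
\end{enumerate}
In this case $\|T_\mu\|\asymp\sup_\C\ber\asymp\sup_\C\av$.
\end{theorem}

The second estimates the essential norm $\|T_\mu\|_e$, that is, the distance
from $T_\mu$ to the compact operators.

\begin{theorem}\label{ess}
If the statements of Theorem \ref{bdd} hold, then
$$\|T_\mu\|_e\asymp\limsup_{|z|\to\infty}\ber(z)
\asymp\limsup_{|z|\to\infty}\av(z).$$
\end{theorem}

\begin{corollary}\label{cpt}
Let $\alpha,r>0$, $w\in A_\infty^{\res}$, and let $\mu$ be a positive Borel
measure that is finite on compact sets. Then $T_\mu$ is compact if and only if
$\ber$ vanishes at infinity, and if and only if $\av$ vanishes at infinity.
\end{corollary}

Local finiteness is needed in the corollary and is tacit in \cite{Ch}. The
third theorem deals with the Schatten class $\s_p$ of compact operators whose
singular values $s_n$ form an $\ell^p$ sequence.

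\begin{theorem}\label{sp}
Let $\alpha,r>0$, $w\in A_\infty^{\res}$ and $1\leq p<\infty$. For a positive
Borel measure $\mu$ on $\C$, each of the following statements implies the other
two:
\begin{enumerate}
\item[(a)] $T_\mu\in\s_p(\F)$;
\item[(b)] $\ber\in L^p(\C,dA)$;
\item[(c)] $\av\in L^p(\C,dA)$.
\end{enumerate}
In this case $\|T_\mu\|_{\s_p}\asymp\|\ber\|_{L^p}\asymp\|\av\|_{L^p}$.
\end{theorem}

Since $B_z$ is not explicit, the difficulty is to pass from $\ber$ to $\av$.
The customary tool is the lower bound
\begin{equation}\label{near}
|B_a(z)|\gtrsim\|B_a\|\,\|B_z\|,\qquad |z-a|<\delta,
\end{equation}
which gives $\av\lesssim\ber$ for small $r$. In \cite{Ch} it is obtained by the
method of Lin and Rochberg \cite{LR}, from the operator of division by $z-a$.
In other settings it is derived from a gradient estimate \cite{SV}, quoted from
complex geometry \cite{COT}, or imposed as a hypothesis \cite{EE,EMMN}.

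Our main point is that \eqref{near} is unnecessary. The averaged inequality
\begin{equation}\label{key-intro}
\av(a)\lesssim\int_{D(a,2r)}\ber\,dA
\end{equation}
serves equally well in all three theorems, and it follows at once from the
sub-mean inequality and the symmetry $|\ip{b_z}{b_\xi}|=|\ip{b_\xi}{b_z}|$.
The sub-mean inequality also shows that $b_z\to0$ weakly, so we do not need the
density of polynomials, the other substantial step in \cite{Ch}. Nor do we
invoke the Carleson measure theorem of \cite{CFP} or the norm equivalence of
\cite{CHW}, on which \cite{Ch} relies. Everything is derived from \eqref{Aq}
and textbook analysis, and the citations below only give credit.

The closest argument to \eqref{key-intro} that we know is
\cite[Lemma 5.3]{COT}. There W.~Chen, Ouyang and Tang use the same interchange
of integrals to bound the Berezin transform by its own local integral, while
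comparing it with the average function through \eqref{near}. One may also view
\eqref{key-intro} as a local form of the classical formula that expresses
$\operatorname{tr}T_\mu$ as an integral of $\ber$; see \cite{Zhudisk}. The
remaining operator theory is standard. For the use of the quadratic form and
the truncation of $\mu$, compare \cite[Theorems 3.2 and 4.1]{COT}. The use of
Jensen's inequality goes back to Berezin \cite{Be} and appears in
\cite{Ch,EE}.

Section \ref{pre} contains two elementary lemmas on the weight, and Section
\ref{rke} turns them into two inequalities for the vectors $b_z$. Theorems
\ref{bdd} and \ref{ess} and Corollary \ref{cpt} are proved in Section
\ref{bc}, and Theorem \ref{sp} in Section \ref{sch}.

We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $\alpha$, $w$
and $r$, and $X\asymp Y$ if also $Y\lesssim X$. From now on
$w\in A_\infty^{\res}$ and $r>0$ are fixed.

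\section{Preliminaries}\label{pre}

The two lemmas of this section are known from \cite{CFP,Is}; we include their
short proofs. Choose $q>1$ and $\rho>0$ such that \eqref{Aq} holds for squares
of side $2\rho$, and put
$$D_z:=D(z,\rho),\qquad W(z):=w(D_z).$$
Each $D_z$ lies in such a square. Hence H\"older's inequality and \eqref{Aq}
give, for measurable $g\geq0$,
\begin{equation}\label{holder}
W(z)\left(\int_{D_z}g^{1/q}\,dA\right)^q\lesssim\int_{D_z}gw\,dA.
\end{equation}

\begin{lemma}\label{weight}
For $z,u\in\C$ with $|z-u|\leq r$,
$$W(u)\asymp W(z)\asymp w(D(z,r))\qquad\text{and}\qquad
\int_\C e^{-\alpha|\xi-z|^2}w(\xi)\,dA(\xi)\lesssim W(z).$$
\end{lemma}

\begin{proof}
Taking $g=\chi_E$ in \eqref{holder} gives $A(E)^qW(z)\lesssim w(E)$ for
$E\subset D_z$. If $|z-u|\leq\rho$, then $E=D_z\cap D_u$ contains a disk of
radius $\rho/2$, so $W(z)\leq C_0W(u)$ with a constant $C_0\geq1$. Iterating
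along a segment,
$$W(u)\leq C_0^{1+|u-z|/\rho}\,W(z),\qquad z,u\in\C,$$
which proves the first comparison. The disks $D_{z+\rho m}$, $m\in\Z+i\Z$,
cover $\C$, and $|\xi-z|^2\geq\rho^2(|m|^2/2-1)$ on $D_{z+\rho m}$. Therefore
$$\int_\C e^{-\alpha|\xi-z|^2}w(\xi)\,dA(\xi)
\leq W(z)\sum_me^{-\alpha\rho^2(|m|^2/2-1)}C_0^{1+|m|}\lesssim W(z).$$
In particular $w(D(z,r))\lesssim W(z)$. The choice $E=D(z,\min\{r,\rho\})$
gives the reverse inequality.
\end{proof}

\begin{lemma}\label{submean}
For every entire function $f$ and every $z\in\C$,
$$|f(z)|^2e^{-\alpha|z|^2}W(z)\lesssim
\int_{D(z,r)}|f(\xi)|^2e^{-\alpha|\xi|^2}w(\xi)\,dA(\xi).$$
\end{lemma}

\begin{proof}
We may assume $r\leq\rho$. The entire function
$G(\xi)=f(\xi)e^{-\alpha\overline z\xi+\alpha|z|^2/2}$ satisfies
$|G(\xi)|^2=|f(\xi)|^2e^{-\alpha|\xi|^2}e^{\alpha|\xi-z|^2}$. Since $|G|^{2/q}$
is subharmonic,
$$|f(z)|^2e^{-\alpha|z|^2}=|G(z)|^2
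\leq\left(\frac1{\pi r^2}\int_{D(z,r)}|G|^{2/q}\,dA\right)^q.$$
Now apply \eqref{holder} with $g=|G|^2\chi_{D(z,r)}$.
\end{proof}

By these lemmas, norm convergence implies locally uniform convergence, so $\F$
is indeed a reproducing kernel Hilbert space.

\section{Reproducing kernel estimates}\label{rke}

The only pointwise information we need about the kernel is its size on the
diagonal. It comes from the usual test function, as in \cite[Lemma 3.1]{Ch}.

\begin{lemma}\label{diag}
We have $\|B_z\|^2\asymp e^{\alpha|z|^2}/W(z)$. Consequently,
\begin{equation}\label{coef}
|\ip f{b_z}|^2\asymp|f(z)|^2e^{-\alpha|z|^2}W(z),\qquad f\in\F,\ z\in\C.
\end{equation}
\end{lemma}

\begin{proof}
Since $\|B_z\|$ is the norm of evaluation at $z$, Lemma \ref{submean} gives the
upper bound. For $K_z(\xi)=e^{\alpha\overline z\xi}$, Lemma \ref{weight} gives
$$\|K_z\|^2=e^{\alpha|z|^2}\int_\C e^{-\alpha|\xi-z|^2}w(\xi)\,dA(\xi)
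\lesssim e^{\alpha|z|^2}W(z),$$
and the lower bound follows from
$e^{\alpha|z|^2}=K_z(z)\leq\|K_z\|\,\|B_z\|$.
\end{proof}

\begin{lemma}\label{frame}
For $f\in\F$ and $\xi\in\C$,
\begin{gather}
|\ip f{b_\xi}|^2\lesssim\int_{D(\xi,r)}|\ip f{b_z}|^2\,dA(z),\label{local}\\
\int_\C|\ip f{b_z}|^2\,dA(z)\lesssim\|f\|^2.\label{global}
\end{gather}
In particular, $b_\xi\to0$ weakly as $|\xi|\to\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{submean} for the constant weight $1$ reads
$$|f(\xi)|^2e^{-\alpha|\xi|^2}\lesssim
\int_{D(\xi,r)}|f(z)|^2e^{-\alpha|z|^2}\,dA(z).$$
Multiply by $W(\xi)$, which is comparable to $W(z)$ on $D(\xi,r)$, and use
\eqref{coef}. This gives \eqref{local}. Next, integrate Lemma \ref{submean} for
the weight $w$ over $z\in\C$. The right side becomes $\pi r^2\|f\|^2$, so
\eqref{coef} gives \eqref{global}. Finally, by \eqref{global}, the right side
of \eqref{local} tends to $0$ as $|\xi|\to\infty$.
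\end{proof}

\section{Bounded and compact Toeplitz operators}\label{bc}

We may assume from now on that $\mu$ is finite on compact sets, so that
Tonelli's theorem applies. Indeed, otherwise all neighborhoods of some point
$a$ have infinite measure. Then $\av=\infty$ on $D(a,r)$. Also, for $z$ outside
the discrete zero set of $B_a$, we have $B_z(a)\neq0$, so $\ber(z)=\infty$ and
the integral defining $T_\mu B_z(z)$ diverges. Thus (a), (b) and (c) all fail
in Theorems \ref{bdd} and \ref{sp}.

Let $\|\cdot\|_\mu$ be the norm of
$L^2_\alpha(\mu):=L^2(\C,e^{-\alpha|\xi|^2}d\mu(\xi))$, and put
$$d\nu(\xi):=\|B_\xi\|^2e^{-\alpha|\xi|^2}\,d\mu(\xi).$$
By the reproducing property, for $f\in\F$ and $z\in\C$,
\begin{equation}\label{nu}
\|f\|_\mu^2=\int_\C|\ip f{b_\xi}|^2\,d\nu(\xi),\qquad
\ber(z)=\int_\C|\ip{b_z}{b_\xi}|^2\,d\nu(\xi),
\end{equation}
and by Lemmas \ref{diag} and \ref{weight},
\begin{equation}\label{nu-av}
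\nu(D(z,r))\asymp\av(z).
\end{equation}
The next proposition is the heart of the proof. Both parts come from
integrating \eqref{local} against $\nu$, first with $f$ fixed and then with
$f=b_\xi$.

\begin{proposition}\label{main}
For $f\in\F$ and $a\in\C$,
\begin{align}
\|f\|_\mu^2&\lesssim\int_\C|\ip f{b_z}|^2\,\av(z)\,dA(z),\label{form}\\
\av(a)&\lesssim\int_{D(a,2r)}\ber(z)\,dA(z).\label{key}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{nu}, \eqref{local} and Tonelli's theorem,
$$\|f\|_\mu^2\lesssim\int_\C|\ip f{b_z}|^2\,\nu(D(z,r))\,dA(z),$$
which is \eqref{form} by \eqref{nu-av}. For $\xi\in D(a,r)$, inequality
\eqref{local} with $f=b_\xi$ gives
$$1\lesssim\int_{D(\xi,r)}|\ip{b_\xi}{b_z}|^2\,dA(z)
\leq\int_{D(a,2r)}|\ip{b_z}{b_\xi}|^2\,dA(z).$$
Integrating over $\xi\in D(a,r)$ against $\nu$, we get
$$\nu(D(a,r))\lesssim\int_{D(a,2r)}\int_\C|\ip{b_z}{b_\xi}|^2\,d\nu(\xi)\,dA(z)
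=\int_{D(a,2r)}\ber\,dA,$$
which is \eqref{key}, again by \eqref{nu-av}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}]
If (a) holds, then \eqref{def} with $f=B_z$ gives
\begin{equation}\label{symbol}
\ber(z)=\frac{T_\mu B_z(z)}{\|B_z\|^2}=\ip{T_\mu b_z}{b_z},
\end{equation}
so $\sup\ber\leq\|T_\mu\|$ and (b) holds. By \eqref{key},
$\sup\av\lesssim\sup\ber$, so (b) implies (c).

Assume (c). By \eqref{form} and \eqref{global}, the map
$J:\F\to L^2_\alpha(\mu)$, $Jf=f$, is bounded, with $\|J\|^2\lesssim\sup\av$.
Hence the integral \eqref{def} converges for all $f\in\F$ and $z\in\C$, and it
equals
$$\ip{Jf}{JB_z}_{L^2_\alpha(\mu)}=\ip{J^*Jf}{B_z}=(J^*Jf)(z).$$
Thus $T_\mu=J^*J$ is bounded and $\|T_\mu\|\lesssim\sup\av$.
\end{proof}

The proof shows that whenever $T_\mu$ is bounded, it is positive and
\begin{equation}\label{quad}
\ip{T_\mu f}f=\|f\|_\mu^2,\qquad f\in\F.
\end{equation}

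\begin{proof}[Proof of Theorem \ref{ess}]
Let $K$ be compact. Then $\ber(z)\leq\|T_\mu-K\|+\|Kb_z\|$ by \eqref{symbol},
and $\|Kb_z\|\to0$ as $|z|\to\infty$ by Lemma \ref{frame}. Together with
\eqref{key}, this gives
$$\limsup_{|z|\to\infty}\av(z)\lesssim\limsup_{|z|\to\infty}\ber(z)
\leq\|T_\mu\|_e.$$
Now let $\mu_1$ and $\mu_2$ be the restrictions of $\mu$ to $D(0,R)$ and to its
complement. Both $T_{\mu_1}$ and $T_{\mu_2}$ are bounded by Theorem \ref{bdd}.
By \eqref{quad}, \eqref{nu} and Parseval's identity, the positive operator
$T_{\mu_1}$ has trace $\nu(D(0,R))<\infty$, so it is compact. Hence Theorem
\ref{bdd} gives
$$\|T_\mu\|_e\leq\|T_{\mu_2}\|\lesssim\sup_{|z|\geq R-r}\av(z).$$
It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cpt}]
If $T_\mu$ is compact, then $\ber$ vanishes at infinity by Theorem \ref{ess}.
If $\ber$ vanishes at infinity, so does $\av$, by \eqref{key}. If $\av$
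vanishes at infinity, then it is bounded, being locally bounded by Lemma
\ref{weight}, and $T_\mu$ is compact by Theorems \ref{bdd} and \ref{ess}.
\end{proof}

\section{Schatten $p$-class Toeplitz operators}\label{sch}

As in \cite{Ch,EMMN}, it costs nothing to replace $t^p$ by a strictly
increasing convex function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$. We put
$h(\infty)=\infty$. Sums over the singular values $s_n$ of $T_\mu$ are taken to
be infinite unless $T_\mu$ is compact.

\begin{theorem}\label{sh}
There is a constant $c=c(\alpha,w,r)>0$ such that, for every such $h$ and every
positive Borel measure $\mu$,
$$\sum_nh(c^3s_n)\leq\int_\C h(c^2\av)\,dA\leq\int_\C h(c\ber)\,dA
\leq\sum_nh(s_n).$$
\end{theorem}

Theorem \ref{sp} is the case $h(t)=t^p$, and its constants do not depend on
$p$. Applied to the functions $t\mapsto h(Ct)$, Theorem \ref{sh} also gives the
criteria for the class $\s_h$ in \cite[Theorem 5.1]{Ch}. All three inequalities
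are instances of the following familiar form of Schur's test.

\begin{lemma}\label{schur}
Let $(X,\sigma)$ and $(Y,\tau)$ be $\sigma$-finite measure spaces, let $M>0$,
and let $k,u,v\geq0$ be measurable functions such that, for all $x$ and $y$,
$$\int_Xk(\cdot,y)\,d\sigma\leq M,\qquad\int_Yk(x,\cdot)\,d\tau\leq M,\qquad
u(x)\leq\int_Yk(x,\cdot)\,v\,d\tau.$$
Then $\int_Xh(u/M)\,d\sigma\leq\int_Yh(v)\,d\tau$.
\end{lemma}

\begin{proof}
The measure $M^{-1}k(x,\cdot)\,d\tau$ has mass at most $1$ and $h(0)=0$, so
Jensen's inequality gives
$h(u(x)/M)\leq M^{-1}\int_Yk(x,\cdot)\,h(v)\,d\tau$. Integrate in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sh}]
For any orthonormal system $\{e_n\}$ in $\F$, Bessel's inequality and
\eqref{global} give
$$\sum_n|\ip{e_n}{b_z}|^2\leq1,\qquad
\int_\C|\ip{e_n}{b_z}|^2\,dA(z)\lesssim1.$$
So Lemma \ref{schur} applies, in either direction, to constant multiples of the
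kernel $|\ip{e_n}{b_z}|^2$. Below, $c=c(\alpha,w,r)>0$ is sufficiently small.

If $T_\mu$ is compact, then $T_\mu=\sum_ns_n\ip{\cdot}{e_n}e_n$ for an
orthonormal system $\{e_n\}$, and $\ber(z)=\sum_ns_n|\ip{e_n}{b_z}|^2$ by
\eqref{symbol}. Hence
\begin{equation}\label{one}
\int_\C h(c\ber)\,dA\leq\sum_nh(s_n),
\end{equation}
which is trivial if $T_\mu$ is not compact. Next, \eqref{key} and Lemma
\ref{schur}, with a constant multiple of the kernel $\chi_{\{|a-z|<2r\}}$, give
\begin{equation}\label{two}
\int_\C h(c\av)\,dA\leq\int_\C h(\ber)\,dA.
\end{equation}
Finally, \eqref{form} and Lemma \ref{schur} give, for every finite or infinite
orthonormal system $\{e_n\}$,
\begin{equation}\label{ons}
\sum_nh\big(c\|e_n\|_\mu^2\big)\leq\int_\C h(\av)\,dA.
\end{equation}
Suppose the right side is finite. Taking the single vector $b_z$ shows that
$\ber$ is bounded, so $T_\mu$ is bounded by Theorem \ref{bdd}. If $T_\mu$ were
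not compact, the spectral theorem would provide $\varepsilon>0$ and an infinite
orthonormal system with $\ip{T_\mu e_n}{e_n}\geq\varepsilon$, contradicting
\eqref{quad} and \eqref{ons}. So $T_\mu$ is compact, and \eqref{ons} for its
eigenvectors reads
\begin{equation}\label{three}
\sum_nh(cs_n)\leq\int_\C h(\av)\,dA.
\end{equation}
This is trivial if the right side is infinite. The theorem follows from
\eqref{three} for $t\mapsto h(c^2t)$, \eqref{two} for $t\mapsto h(ct)$, and
\eqref{one}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F.~A. Berezin, \emph{Covariant and contravariant symbols of
operators}, Math. USSR-Izv. \textbf{6} (1972), 1117--1151.

\bibitem{CFP} C. Cascante, J. F\`abrega and J.~\'A. Pel\'aez,
\emph{Littlewood--Paley formulas and Carleson measures for weighted Fock spaces
induced by $A_\infty$-type weights}, Potential Anal. \textbf{50} (2019),
221--244.

\bibitem{Ch} J. Chen, \emph{Toeplitz operators on weighted Fock spaces with
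$A_\infty$-type weights}, preprint (2025), arXiv:2512.07145.

\bibitem{CHW} J. Chen, B. He and M. Wang, \emph{Absolutely summing Carleson
embeddings on weighted Fock spaces with $A_\infty$-type weights}; the norm
equivalence is quoted in \cite[Lemma 2.3]{Ch}.

\bibitem{COT} W. Chen, H. Ouyang and X. Tang, \emph{Toeplitz operators on
Bergman spaces of bounded domains with bounded intrinsic geometry}, preprint
(2026), arXiv:2612.14332.

\bibitem{EE} O. El-Fallah and M. El Ibbaoui, \emph{Trace estimates of Toeplitz
operators on Bergman spaces and applications to composition operators},
arXiv:2101.12268.

\bibitem{EMMN} O. El-Fallah, H. Mahzouli, I. Marrhich and H. Naqos,
\emph{Asymptotic behavior of eigenvalues of Toeplitz operators on the weighted
analytic spaces}, J. Funct. Anal. \textbf{270} (2016), 4614--4630.

\bibitem{Is} J. Isralowitz, \emph{Invertible Toeplitz products, weighted norm
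inequalities, and $A_p$ weights}, J. Operator Theory \textbf{71} (2014),
381--410.

\bibitem{IZ} J. Isralowitz and K. Zhu, \emph{Toeplitz operators on the Fock
space}, Integral Equations Operator Theory \textbf{66} (2010), 593--611.

\bibitem{LR} P. Lin and R. Rochberg, \emph{Trace ideal criteria for Toeplitz
and Hankel operators on the weighted Bergman spaces with exponential type
weights}, Pacific J. Math. \textbf{173} (1996), 127--146.

\bibitem{Lu} D.~H. Luecking, \emph{Trace ideal criteria for Toeplitz
operators}, J. Funct. Anal. \textbf{73} (1987), 345--368.

\bibitem{SV} A.~P. Schuster and D. Varolin, \emph{Toeplitz operators and
Carleson measures on generalized Bargmann--Fock spaces}, Integral Equations
Operator Theory \textbf{72} (2012), 363--392.

\bibitem{Zhudisk} K. Zhu, \emph{Operator Theory in Function Spaces}, 2nd ed.,
Amer. Math. Soc., Providence, RI, 2007.

\bibitem{Zh} K. Zhu, \emph{Analysis on Fock Spaces}, Springer, New York, 2012.

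\end{thebibliography}
\end{document}
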